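# Pollicott–Ruelle resonances of compact hyperbolic manifolds from one differential equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyatlov, Faure and Guillarmou described the resonances of the geodesic flow on a compact hyperbolic manifold, outside an exceptional set, in terms of the Laplacian on trace-free divergence-free symmetric tensors. We give a short proof of their theorem. The eigentensors and their derivatives along the flow span a dense space of smooth functions, and the correlation matrix of the eigentensors is diagonal. Each diagonal entry solves a second-order ODE, and its Laplace transform has the poles of a product of two Gamma functions. The same argument determines all multiplicities and Jordan blocks at the exceptional points.

## 1. Introduction

Let $M$ be a closed connected manifold of dimension $n+1\ge2$ and curvature $-1$, orientable or not. Let $X$ generate the geodesic flow on the unit tangent bundle $SM$. We write $\langle u,v\rangle=\int_{SM}u\bar v$, using Liouville measure, also when $u$ is a distribution and $v$ is smooth. The operator $X$ is skew-symmetric for this pairing. We put $\mathbb N=\{1,2,\dots\}$ and $\mathbb N_0=\mathbb N\cup\{0\}$.

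### Resonances

Resonances are defined through the following general fact about Anosov flows ([FS, Theorems 1.4 and 1.5], [DZ, §3.2]).

For each $c>0$ there is a Hilbert space $\mathcal H$ with continuous inclusions $C^\infty(SM)\subset\mathcal H\subset\mathcal D'(SM)$, the first of them dense. On $\mathcal H$, the operator $X$ is closed, and $(X+\lambda)^{-1}$ is meromorphic in $\operatorname{Re}\lambda>-c$ with poles of finite rank. For smooth $f,g$ and large $\operatorname{Re}\lambda$,
$$
\langle (X+\lambda)^{-1}f,g\rangle=\int_0^\infty e^{-\lambda t}\langle e^{-tX}f,g\rangle\,dt. \tag{1}
$$

The poles are the *Pollicott–Ruelle resonances*. Let $\operatorname{Res}(\lambda)$ be the kernel of $X+\lambda$ in $\mathcal H$, and let $\operatorname{Res}^\infty(\lambda)$ be its generalized kernel. These finite-dimensional spaces do not depend on the choice of $c>-\operatorname{Re}\lambda$. Put $\operatorname{Mult}_R(\lambda)=\dim\operatorname{Res}(\lambda)$.

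### The theorem of Dyatlov, Faure and Guillarmou

Let $\Delta=\nabla^*\nabla$. Let $\operatorname{Eig}^m(\sigma)$ be the space of smooth complex symmetric $m$-tensors $f$ on $M$ that are trace-free and satisfy $\nabla^*f=0$ and $\Delta f=\sigma f$. It is zero unless $\sigma\ge0$.

**Theorem A** ([DFG, Theorems 2 and 3]). *Let $\lambda\in\mathbb C\setminus(-\frac n2-\frac12\mathbb N_0)$. If $\lambda\notin-2\mathbb N$, then*
$$
\operatorname{Mult}_R(\lambda)=\sum_{m\ge0}\sum_{\ell=0}^{\lfloor m/2\rfloor}\dim\operatorname{Eig}^{m-2\ell}\Big(-\big(\lambda+m+\tfrac n2\big)^2+\tfrac{n^2}4+m-2\ell\Big). \tag{2}
$$
*If $\lambda\in-2\mathbb N$, the same formula holds with the terms $m=-\lambda$ omitted. In both cases $\operatorname{Res}^\infty(\lambda)=\operatorname{Res}(\lambda)$.*

### Previous proofs

The proof in [DFG] sorts resonant states into bands using horocyclic operators, inverts those operators, and passes to tensor-valued distributions on the sphere at infinity. It then proves that a tensor Poisson transform is bijective. This step uses weak boundary expansions and the scalar Poisson theorem of Oshima–Sekiguchi and van den Ban–Schlichtkrull. The absence of Jordan blocks needs a separate pairing formula.

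Küster and Weich [KW] treat the first band on vector bundles over all compact rank one locally symmetric spaces. They use Olbrich's theory of vector-valued Poisson transforms and do not cover the inversion of the horocyclic operators. Arends and Hilgert [AH] treat exceptional parameters in the first band, also through Poisson transforms.

For surfaces, Guillarmou, Hilgert and Weich [GHW] simplify the Poisson transform argument and include the exceptional points. Faure [Fa] gives a Hilbert space model for the whole resonance spectrum of a surface, using the representation theory of $SL_2(\mathbb R)$.

### What is new

We prove Theorem A in every dimension without horocyclic operators, the sphere at infinity, Poisson transforms, trace formulas or the classification of representations. Beyond the definition of resonances, we use only textbook facts about Riemannian geometry, spherical harmonics, elliptic operators and the Gamma function.

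The proof gives a statement with no exceptional set. Put $\kappa_m=m(m+n-1)$ and
$$
p_{m,\sigma}(z)=z^2+(n+2m)z+\sigma+\kappa_m=\big(z+m+\tfrac n2\big)^2+\sigma-m-\tfrac{n^2}4. \tag{3}
$$
Identify a trace-free symmetric tensor $f$ with the function $f(x,\xi)=f_x(\xi,\dots,\xi)$ on $SM$. The spaces $\operatorname{Eig}^m(\sigma)$ are then mutually orthogonal in $L^2(SM)$. Choose an orthonormal basis of each, and list all these vectors as $(f_j)$, with $f_j\in\operatorname{Eig}^{m_j}(\sigma_j)$. Write $p_j=p_{m_j,\sigma_j}$.

If $f_j$ is not constant, let
$$
d_j(\lambda)=\text{the number of roots of $p_j$ in $\lambda+2\mathbb N_0$, counted with multiplicity.}
$$
If $f_j$ is constant, let $d_j(0)=1$ and $d_j(\lambda)=0$ for $\lambda\neq0$.

**Theorem B.** *Let $\lambda\in\mathbb C$. The operator $X+\lambda$ on $\operatorname{Res}^\infty(\lambda)$ has one Jordan block of size $d_j(\lambda)$ for each $j$ with $d_j(\lambda)>0$, and no other blocks. Moreover, $u\mapsto\sum_j\langle u,f_j\rangle f_j$ is an isomorphism*
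$$
\operatorname{Res}(\lambda)\longrightarrow\operatorname{span}\{f_j:d_j(\lambda)>0\}.
$$

For $n\ge2$, I have not found this complete description at the exceptional points in the literature. Related multiplicities for zeta functions are studied in [BO, Ju].

Several ingredients are classical. The splitting $X=X_++X_-$ is due to Guillemin and Kazhdan [GK]. Deriving an ODE for matrix coefficients from the Casimir operator goes back to Bargmann and Harish-Chandra, and Ratner [Ra] used it for correlations on surfaces. Hypergeometric radial parts of trace-free divergence-free eigentensors appear in Camporesi and Higuchi [CH]. The product of Gamma functions in §4 is the weight of the continuous symmetric Hahn polynomials, which Badertscher and Koornwinder [BK] connected with spherical functions in constant curvature. The new point is that these ingredients diagonalize the resolvent on a generating set, which determines the resonances.

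## 2. The eigentensors generate all functions

Let $FM$ be the bundle of orthonormal frames $(x;e_0,\dots,e_n)$. We regard functions on $SM$ as functions on $FM$ that depend only on $(x,e_0)$. Indices $a,b$ run over $0,\dots,n$. In sums of vector fields, $i$ runs over $1,\dots,n$.

Let $B_a$ generate parallel transport of the frame in the direction $e_a$, so that $B_0=X$. Let $R_i$ generate the rotation of $e_0$ towards $e_i$. In the hyperboloid model,
$$
B_ax=e_a,\qquad B_ae_b=\delta_{ab}\,x,\qquad R_ie_0=e_i,\qquad R_ie_i=-e_0,
$$
and $R_i$ annihilates $x$ and the other frame vectors. Evaluating on $x,e_0,\dots,e_n$ gives
$$
[X,R_i]=-B_i,\qquad [X,B_i]=-R_i,\qquad [R_i,B_i]=-X. \tag{4}
$$
The components $T_{b\dots c}=T_x(e_b,\dots,e_c)$ of a tensor are functions on $FM$, and $B_aT_{b\dots c}=(\nabla T)_{ab\dots c}$.

The vertical and horizontal Laplacians on $SM$ are
$$
\Delta_V=-\sum_iR_i^2,\qquad \Delta_H=-X^2-\sum_iB_i^2 .
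$$
By (4), both $[X,R_i^2]$ and $[X,B_i^2]$ equal $-(R_iB_i+B_iR_i)$. Hence $\Omega=\Delta_H-\Delta_V$ commutes with $X$.

Let $W^m\subset C^\infty(SM)$ be the space of trace-free symmetric $m$-tensors, with $W^m=0$ for $m<0$. Its elements are the functions that restrict to a spherical harmonic of degree $m$ on each fibre. On $W^m$ we have $\Delta_V=\kappa_m$ and $\Delta_H=\Delta$. Put
$$
W^m_\omega=\{f\in W^m:\Omega f=\omega f\}=\{f\in W^m:\Delta f=(\omega+\kappa_m)f\}.
$$
Expansion in spherical harmonics and the spectral theorem for $\Delta$ show that $L^2(SM)$ is the orthogonal sum of the spaces $W^m_\omega$. These spaces consist of eigenfunctions of the self-adjoint elliptic operator $\Delta_H+\Delta_V$. Their span is therefore dense in $C^\infty(SM)$.

**Lemma 1.** *The space $\mathcal P=\operatorname{span}\{X^kf_j: k\ge0,\ \text{all }j\}$ is dense in $C^\infty(SM)$.*

*Proof.* Let $f\in W^m$ with $m\ge1$. On each fibre, $Xf$ is the restriction of the homogeneous polynomial $P(\xi)=(\nabla f)(\xi,\dots,\xi)$ of degree $m+1$. Since $f$ is trace-free, $\sum_a\partial_{\xi_a}^2P=-2m\nabla^*f$, and $\nabla^*f$ is trace-free. Thus $P+\frac m{n+2m-1}|\xi|^2\nabla^*f$ is harmonic in $\xi$, and
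$$
Xf=X_+f+X_-f,\qquad X_\pm f\in W^{m\pm1},\qquad X_-f=-\frac m{n+2m-1}\nabla^*f .
$$
For $m=0$ the same splitting holds with $X_-f=0$.

Since $\Omega$ commutes with $X$ and preserves each $W^m$, we have $X_\pm W^m_\omega\subset W^{m\pm1}_\omega$. If $f\in W^m_\omega$ is orthogonal to $X_+W^{m-1}_\omega$, then
$$
\|X_-f\|^2=\langle Xf,X_-f\rangle=-\langle f,X_+X_-f\rangle=0,
$$
so $f\in\operatorname{Eig}^m(\omega+\kappa_m)$. As $W^m_\omega$ is finite-dimensional,
$$
W^m_\omega=\operatorname{Eig}^m(\omega+\kappa_m)+X_+W^{m-1}_\omega\subset\mathcal P+XW^{m-1}_\omega+W^{m-2}_\omega .
$$
Induction on $m$ gives $W^m_\omega\subset\mathcal P$. ∎

## 3. The differential equation

**Lemma 2.** *Let $f\in\operatorname{Eig}^m(\sigma)$ and $g\in W^k$. Then $C(t)=\langle e^{-tX}f,g\rangle$ satisfies*
$$
\sinh^2t\,(C''+\tau C)+\nu\sinh t\cosh t\;C'+qC=0, \tag{5}
$$
*where $\nu=n+2m$, $\tau=\sigma+\kappa_m$ and $q=\kappa_m-\kappa_k$.*

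*Proof.* As a function on $FM$, $f=f_{0\dots0}$, so $R_if=mf_{i0\dots0}$. The condition $\nabla^*f=0$ gives
$$
\sum_iB_iR_if=m\sum_i(\nabla f)_{ii0\dots0}=-m(\nabla f)_{00\dots0}=-mXf .
$$
For $m=0$ both ends are zero. Using (4), $\Delta_Vf=\kappa_mf$ and $\Delta_Hf=\sigma f$, we get
$$
\sum_i(R_iB_i+B_iR_i)f=-\nu Xf,\qquad \sum_iR_i^2f=-\kappa_mf,\qquad \sum_iB_i^2f=-(\sigma+X^2)f .
$$
Also by (4), $R_ie^{-tX}=e^{-tX}(\cosh t\,R_i-\sinh t\,B_i)$. Therefore
$$
\begin{aligned}
\Delta_Ve^{-tX}f&=-e^{-tX}\sum_i(\cosh t\,R_i-\sinh t\,B_i)^2f\\
&=e^{-tX}\big(\kappa_m\cosh^2t-\nu\sinh t\cosh t\,X+\sinh^2t\,(\sigma+X^2)\big)f .
\end{aligned}
$$
Pair with $g$. The left side gives $\kappa_kC$, and on the right $-X$ acts as $d/dt$. Substituting $\cosh^2t=1+\sinh^2t$ gives (5). ∎

**Lemma 3.** *Let $\nu>0$ and $\tau,q\ge0$. A smooth solution of (5) on $\mathbb R$ with $C(0)=0$ vanishes identically.*

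*Proof.* The terms of order $t$ in (5) give $(\nu+q)C'(0)=0$. Thus $C'(0)=0$, and
$$
E(t)=|C'|^2+\Big(\tau+\frac q{\sinh^2t}\Big)|C|^2\ge0
$$
tends to $0$ as $t\to0$. For $t>0$, equation (5) gives
$$
E'=-2\nu\coth t\,|C'|^2-\frac{2q\cosh t}{\sinh^3t}\,|C|^2\le0 .
$$
Hence $E=0$, so $C'=0$ and $C=0$ for $t>0$. The equation is invariant under $t\mapsto-t$, which covers $t<0$. ∎

It follows that distinct eigentensors are uncorrelated at all times:
$$
\langle e^{-tX}f_j,f_{j'}\rangle=0\qquad(j\ne j',\ t\in\mathbb R). \tag{6}
$$
Indeed, if $m_j\ge m_{j'}$, then $q\ge0$ and $C(0)=0$, so Lemmas 2 and 3 apply. The other case follows from $\langle e^{-tX}f_j,f_{j'}\rangle=\overline{\langle e^{tX}f_{j'},f_j\rangle}$.

## 4. The poles of one correlation

**Lemma 4.** *The function*
$$
L_j(\lambda)=\int_0^\infty e^{-\lambda t}\langle e^{-tX}f_j,f_j\rangle\,dt,\qquad\operatorname{Re}\lambda>0,
$$
*extends meromorphically to $\mathbb C$. Its pole at $\lambda$ has order exactly $d_j(\lambda)$, where order $0$ means no pole.*

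*Proof.* If $f_j$ is constant, then $L_j(\lambda)=1/\lambda$. Otherwise write
$$
p_j(z)=z^2+\nu z+\tau=(z+\alpha)(z+\beta).
$$
Here $\nu>0$ and $\tau=\sigma_j+\kappa_{m_j}>0$. So $\alpha,\beta$ are either both positive, or complex conjugates with positive real part. Fix $0<\delta<\min(\operatorname{Re}\alpha,\operatorname{Re}\beta)$ and put
$$
\gamma(z)=\Gamma\Big(\frac{z+\alpha}2\Big)\Gamma\Big(\frac{z+\beta}2\Big),\qquad\text{so that}\qquad p_j(z)\gamma(z)=4\gamma(z+2).
$$
The function $\gamma$ has no zeros, and its pole at $\lambda$ has order $d_j(\lambda)$. It has no poles in $\operatorname{Re}z\ge-\delta$. By Stirling's formula it decays exponentially as $|\operatorname{Im}z|\to\infty$, uniformly in vertical strips.

By Lemma 2 with $q=0$, the function $C(t)=\langle e^{-tX}f_j,f_j\rangle$ solves $\sinh t\,(C''+\tau C)+\nu\cosh t\,C'=0$. Equivalently,
$$
e^{t}p_j(\partial_t)C=e^{-t}p_j(-\partial_t)C. \tag{7}
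$$
Consider the smooth even function
$$
\Phi(t)=\frac1{2\pi i}\int_{i\mathbb R}e^{zt}\gamma(z)\gamma(-z)\,dz .
$$
The recurrence for $\gamma$ and the substitution $w=z\pm1$ give
$$
e^{\pm t}p_j(\pm\partial_t)\Phi=\frac4{2\pi i}\int_{\pm1+i\mathbb R}e^{wt}\gamma(1+w)\gamma(1-w)\,dw .
$$
The integrand is holomorphic for $|\operatorname{Re}w|\le1$. The two integrals therefore agree, so $\Phi$ solves (7).

On the imaginary axis, $\gamma(z)\gamma(-z)=|\gamma(z)|^2>0$, so $\Phi(0)>0$. Since $C(0)=1$, Lemma 3 gives $C=\Phi/\Phi(0)$.

Moving the contour to $\operatorname{Re}z=\pm\delta$ shows that $\Phi(t)=O(e^{-\delta|t|})$. Hence $L_j$ is holomorphic for $\operatorname{Re}\lambda>-\delta$. Since $C$ is even, Fourier inversion gives
$$
L_j(\lambda)+L_j(-\lambda)=\frac{\gamma(\lambda)\gamma(-\lambda)}{\Phi(0)}
$$
on $i\mathbb R$, and hence for $|\operatorname{Re}\lambda|<\delta$. This identity continues $L_j$ meromorphically to $\operatorname{Re}\lambda<\delta$. In that half-plane $L_j(-\lambda)$ is holomorphic, and $\gamma(-\lambda)$ is holomorphic and nowhere zero. Thus $L_j$ has the same poles as $\gamma$, with the same orders. ∎

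## 5. Proof of Theorem B

Fix $\lambda_0\in\mathbb C$ and choose $\mathcal H$ with $c>-\operatorname{Re}\lambda_0$. Write $d_j=d_j(\lambda_0)$, $N=X+\lambda_0$ and $V=\operatorname{Res}^\infty(\lambda_0)$. Let $\Pi:\mathcal H\to V$ be the Riesz projector. It commutes with $X$, the operator $N$ is nilpotent on $V$, and near $\lambda_0$
$$
(X+\lambda)^{-1}=\sum_{k\ge0}\frac{(-N)^k\,\Pi}{(\lambda-\lambda_0)^{k+1}}+\text{holomorphic}.
$$
By (1), (6) and meromorphic continuation,
$$
\langle(X+\lambda)^{-1}f_j,f_{j'}\rangle=\delta_{jj'}L_j(\lambda).
$$
Put $u_j=\Pi f_j$. Comparing Laurent coefficients and using Lemma 4, we obtain
$$
\begin{aligned}
\langle N^ku_j,f_{j'}\rangle&=0&&\text{if }j\ne j'\text{ or }k\ge d_j,\\
\langle N^{d_j-1}u_j,f_j\rangle&\ne0&&\text{if }d_j>0.
\end{aligned} \tag{8}
$$
We claim that the vectors $N^ku_j$, $0\le k<d_j$, form a Jordan basis of $V$.

*The chains end.* By (8), the distribution $v=N^{d_j}u_j$ satisfies $\langle Q(X)v,f_{j'}\rangle=0$ for every polynomial $Q$ and every $j'$. Since $X$ is skew-symmetric, $v$ annihilates $\mathcal P$. Lemma 1 gives $N^{d_j}u_j=0$.

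*They span.* By Lemma 1, $\mathcal P$ is dense in $\mathcal H$. Since $\Pi$ is continuous and has finite rank, $V=\Pi\mathcal P$. As $\Pi X^kf_j=X^ku_j$, the vectors $N^ku_j$ span $V$.

*They are independent.* Suppose that $\sum_j\sum_{k<d_j}a_{jk}N^ku_j=0$ is a nontrivial finite relation. Choose $j$ with some $a_{jk}\neq0$, and take the least such $k$. Apply $N^{d_j-1-k}$ and pair with $f_j$. By (8), only the term $a_{jk}\langle N^{d_j-1}u_j,f_j\rangle$ survives, and it is nonzero. This is a contradiction.

This proves the claim. In particular, only finitely many $d_j$ are positive, and the vectors $N^{d_j-1}u_j$ with $d_j>0$ form a basis of $\operatorname{Res}(\lambda_0)$. By (8), the map in Theorem B sends $N^{d_j-1}u_j$ to a nonzero multiple of $f_j$. ∎

## 6. Proof of Theorem A

Let $\lambda\notin-\frac n2-\frac12\mathbb N_0$, and let $D(\lambda)$ be the right side of (2). By (3),
$$
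D(\lambda)=\#\{(j,\ell):\ell\in\mathbb N_0,\ p_j(\lambda+2\ell)=0\},
$$
where the pair $(j,\ell)$ is counted in the term $m=m_j+2\ell$. By Theorem B,
$$
\operatorname{Mult}_R(\lambda)=\#\{j:d_j(\lambda)>0\}.
$$

Suppose that the two roots of some $p_j$ were $\lambda+2\ell$ and $\lambda+2\ell'$, with $\ell,\ell'\in\mathbb N_0$ possibly equal. Their sum is $-n-2m_j$, so $\lambda=-\frac n2-m_j-\ell-\ell'$, which is excluded. Hence $d_j(\lambda)\le1$ for all $j$, and $\operatorname{Res}^\infty(\lambda)=\operatorname{Res}(\lambda)$. It also follows that each nonconstant $f_j$ contributes equally to $D(\lambda)$ and to $\operatorname{Mult}_R(\lambda)$.

For the constant function, $p_j(z)=z(z+n)$. The points $\lambda=-n-2\ell$ are excluded, so the constant contributes $1$ to $D(\lambda)$ exactly when $\lambda\in-2\mathbb N_0$. It contributes $1$ to $\operatorname{Mult}_R(\lambda)$ exactly when $\lambda=0$. This proves (2) for $\lambda\notin-2\mathbb N$.

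For $\lambda\in-2\mathbb N$ we have obtained $\operatorname{Mult}_R(\lambda)=D(\lambda)-1$. In this case the hypothesis on $\lambda$ forces $\lambda>-n/2$, so $n>4$. The terms of (2) with $m=-\lambda$ add up to
$$
\sum_{k=0,2,\dots,-\lambda}\dim\operatorname{Eig}^k(k).
$$
The term $k=0$ equals $1$. It remains to see that $\operatorname{Eig}^k(k)=0$ for $k\ge1$, which follows from the usual Bochner argument.

Let $f\in\operatorname{Eig}^k(\sigma)$ be real and nonzero, with $k\ge1$. Let $I$ denote a string of $k-1$ indices. Since $f$ is symmetric, trace-free and divergence-free, the Ricci identity in curvature $-1$ gives
$$
\sum_a\nabla_a\nabla_bf_{aI}=\sum_a[\nabla_a,\nabla_b]f_{aI}=-(n+k-1)f_{bI}.
$$
Here the first slot of $f$ contributes $-n$ and each other slot contributes $-1$. Integrating by parts,
$$
0\le\frac12\int_M\sum_{a,b,I}(\nabla_af_{bI}-\nabla_bf_{aI})^2=\big(\sigma-(n+k-1)\big)\int_M|f|^2 .
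$$
Thus $\sigma\ge k+n-1>k$. Since $\operatorname{Eig}^k(k)$ is spanned by its real elements, it is zero. ∎

## 7. The exceptional points

The roots of $p_{m,\sigma}$ are $-\frac n2-m\pm\mu$, where $\sigma=\frac{n^2}4+m-\mu^2$. Theorem B therefore has the following consequence.

**Corollary.** *Every Jordan block has size at most two. The number of blocks of size two at $\lambda$ is*
$$
\sum\dim\operatorname{Eig}^m\Big(\frac{n^2}4+m-\mu^2\Big),
$$
*summed over all $m,\mu\in\mathbb N_0$ with $\lambda\in-\frac n2-m-\mu-2\mathbb N_0$ and $(m,\mu)\neq(0,\frac n2)$.*

Two known cases serve as checks. Neither is used in the proofs.

**Oriented surfaces.** For $n=1$ and $m\ge1$, the space $\operatorname{Eig}^m(m)$ is spanned by the holomorphic and antiholomorphic $m$-differentials. Its dimension is $(2m-1)|\chi(M)|$, plus $2$ when $m=1$, and $p_{m,m}(z)=(z+m)(z+m+1)$. Theorem B gives $\operatorname{Mult}_R(-k)=k^2|\chi(M)|+2$ for $k\in\mathbb N$, in agreement with [GHW].

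**Three-manifolds.** For $n=2$, the space $\operatorname{Eig}^1(2)$ consists of the harmonic one-forms, and $p_{1,2}(z)=(z+2)^2$. There are thus $b_1(M)$ blocks of size two at $\lambda=-2$. For oriented $M$, multiplication by a suitable stable or unstable area form moves these to resonant two-forms at $0$. There [CDDP] also find $b_1(M)$ Jordan blocks.

## References

[AH] C. Arends, J. Hilgert, *Spectral correspondences for rank one locally symmetric spaces: the case of exceptional parameters*, arXiv:2112.11073.

[BK] E. Badertscher, T. H. Koornwinder, *Continuous Hahn polynomials of differential operator argument and analysis on Riemannian symmetric spaces of constant curvature*, Canad. J. Math. 44 (1992), 750–773.

[BO] U. Bunke, M. Olbrich, *Selberg Zeta and Theta Functions*, Akademie-Verlag, 1995.

[CDDP] M. Cekić, B. Delarue, S. Dyatlov, G. P. Paternain, *The Ruelle zeta function at zero for nearly hyperbolic 3-manifolds*, arXiv:2009.08558.

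[CH] R. Camporesi, A. Higuchi, *Spectral functions and zeta functions in hyperbolic spaces*, J. Math. Phys. 35 (1994), 4217–4246.

[DFG] S. Dyatlov, F. Faure, C. Guillarmou, *Power spectrum of the geodesic flow on hyperbolic manifolds*, Anal. PDE 8 (2015), 923–1000; arXiv:1403.0256.

[DZ] S. Dyatlov, M. Zworski, *Dynamical zeta functions for Anosov flows via microlocal analysis*, Ann. Sci. Éc. Norm. Supér. 49 (2016), 543–577.

[Fa] F. Faure, *From geodesic flow to wave dynamics on hyperbolic surfaces*, arXiv:2605.28243.

[FS] F. Faure, J. Sjöstrand, *Upper bound on the density of Ruelle resonances for Anosov flows*, Comm. Math. Phys. 308 (2011), 325–364.

[GHW] C. Guillarmou, J. Hilgert, T. Weich, *Classical and quantum resonances for hyperbolic surfaces*, arXiv:1605.08801.

[GK] V. Guillemin, D. Kazhdan, *Some inverse spectral results for negatively curved $n$-manifolds*, Proc. Sympos. Pure Math. 36 (1980), 153–180.

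[Ju] A. Juhl, *Cohomological Theory of Dynamical Zeta Functions*, Birkhäuser, 2001.

[KW] B. Küster, T. Weich, *Quantum-classical correspondence on associated vector bundles over locally symmetric spaces*, arXiv:1710.04625.

[Ra] M. Ratner, *The rate of mixing for geodesic and horocycle flows*, Ergodic Theory Dynam. Systems 7 (1987), 267–288.
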